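\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\K}{\mathsf K}
\newcommand{\Sf}{\mathsf S}

\title{The Lorch--Szego conjecture on Bessel zeros:\\ the exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_1<c_2<\cdots$ be the positive zeros of a real cylinder function of order $\nu$. In 1963 L. Lorch and P. Szego conjectured that, if $|\nu|<\frac12$, then $(-1)^n\Delta^nc_k>0$ for all $n\ge2$ and $k\ge1$. M. E. Muldoon proved this in 1977 for $\frac13\le|\nu|<\frac12$. We show that the conjecture holds if and only if $\nu_*\le|\nu|<\frac12$, where the constant $\nu_*$ satisfies $0.25<\nu_*\le0.253$ and is the same for all cylinder functions. In particular it is false for $J_0$, and so is its analogue for Legendre polynomials. The problem is reduced to the sign of a single kernel. For this kernel we obtain a compound Laplace integral representation, in which a positive term from a real branch point competes with an oscillatory term from two complex ones. No machine computation is required.
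\end{abstract}

\section{Introduction}

We first state the conjecture, and then convert it into a question about the sign of one function. For $\nu\ge0$ and $0\le\alpha<\pi$, let $c_1<c_2<\cdots$ be the positive zeros of the cylinder function
\begin{equation}\label{eq01}
J_\nu(x)\cos\alpha-Y_\nu(x)\sin\alpha ,
\end{equation}
and write $\Delta c_k=c_{k+1}-c_k$. Orders $\nu$ and $-\nu$ give the same family of functions, so negative orders need no separate treatment. The conjecture asserts that for $0\le\nu<\frac12$
\begin{equation}\label{eq02}
(-1)^n\Delta^nc_k>0\qquad(n=2,3,4,\ldots,\ k=1,2,3,\ldots).
\end{equation}
Our main result determines when this is true.

\begin{theorem}\label{thm:main}
There is a constant $\nu_*$, with $0.25<\nu_*\le0.253$, such that the following holds for every $\alpha\in[0,\pi)$. If $\nu_*\le\nu<\frac12$, then \eqref{eq02} is true. If $0\le\nu<\nu_*$, then $(-1)^n\Delta^nc_k<0$ for some $n\ge2$ and $k\ge1$.
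\end{theorem}

The case $n=2$ of \eqref{eq02} goes back to Sturm. Lorch and Szego \cite{LS} proved that $(-1)^{n-1}\Delta^nc_k>0$ for all $n,k\ge1$ when $\nu>\frac12$, and proposed \eqref{eq02} for $\nu<\frac12$. By passing to a generalised Airy equation, Muldoon \cite{Mu77} obtained:

\begin{theorem}[Muldoon]\label{thm:Muldoon}
If $\frac13\le\nu<\frac12$, then \eqref{eq02} is true for every $\alpha\in[0,\pi)$.
\end{theorem}

His method does not apply when $\nu<\frac13$. More recently \eqref{eq02} was asserted for the whole range $0\le\nu<\frac12$ in \cite{Ts}. The next theorem, which has a short proof independent of our later estimates, shows that this assertion is not correct.

\begin{theorem}\label{thm:small}
Let $0\le\nu<\frac14$. For every $k$ with $k-\alpha/\pi>\frac12$ there is an $n\ge2$ such that $(-1)^n\Delta^nc_k<0$. This applies in particular to every zero of $J_0$.
\end{theorem}

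It remains to treat $\frac14\le\nu<\frac13$. Following Elbert and Laforgia \cite{EL}, we regard the rank of a zero as a continuous variable, so that $c_k=c(k-\alpha/\pi)$ for a function $c(z)$ independent of $\alpha$. In Section~\ref{sec:rep} we show that
\begin{equation}\label{eq03}
c(z)=\pi(z-a)+\int_0^\infty e^{-zt}\,\K(\nu,t)\,dt\quad(\Re z>2a),
\qquad a=\tfrac14-\tfrac12\nu,
\end{equation}
with a continuous kernel $\K$, and that \eqref{eq02} is equivalent to
\begin{equation}\label{eq04}
\K(\nu,t)\ge0\qquad(t>0).
\end{equation}

Our approach to \eqref{eq04} is taken from Dunster's work on Brannan's coefficient conjecture \cite{Du}. There a coefficient is written as a compound Laplace integral, with one term for each branch point, and the estimates are divided according to the product of the large parameter and the separation of two merging branch points. Here the relevant singularities of $c(z)$ turn out to be $z=0$ and $z=-\frac12\nu\pm i\phi$, where
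\begin{equation}\label{eq05}
\phi=\frac{\ln(2\cos\pi\nu)}{2\pi}.
\end{equation}
The last two merge at $\nu=\frac13$, the end of Muldoon's range. Accordingly we put
\begin{equation}\label{eq06}
\eta=\phi t,\qquad N=\nu t .
\end{equation}
Bounded $\eta$ is dealt with in Section~\ref{sec:I}, with the following outcome.

\begin{theorem}\label{thm:I}
If $\frac14\le\nu<\frac13$ and $0<\eta\le3$, then $\K(\nu,t)>0$.
\end{theorem}

For larger $\eta$ the sign depends on $\nu$. In Section~\ref{sec:II} we prove:

\begin{theorem}\label{thm:II}
\textup{(i)} If $0.253\le\nu<\frac13$ and $\eta\ge3$, then $\K(\nu,t)>0$.

\textup{(ii)} If $\nu=\frac14$ and $\eta=\frac32\pi$, then $\K(\nu,t)<0$.

\textup{(iii)} For each fixed $N\ge13.5$, the function $(N/\nu)\K(\nu,N/\nu)$ is strictly increasing in $\nu$ on $[\frac14,0.253]$.
\end{theorem}

These results imply Theorem~\ref{thm:main}. Indeed, consider the set of $\nu\in[\frac14,0.253]$ for which \eqref{eq04} holds. It is closed, it contains $0.253$, and it does not contain $\frac14$. Since $\nu/\phi\ge\pi/\ln2>4.5$, the condition $N\le13.5$ implies $\eta<3$. Hence, by Theorems~\ref{thm:I} and~\ref{thm:II}(iii), the set is an interval $[\nu_*,0.253]$ with $\nu_*>\frac14$. Theorems~\ref{thm:I} and~\ref{thm:II}(i) also give \eqref{eq04} for $0.253\le\nu<\frac13$. Lemma~\ref{lem:criterion} below converts these statements into those of Theorem~\ref{thm:main}, and the other values of $\nu$ are covered by Theorems~\ref{thm:Muldoon} and~\ref{thm:small}.

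Lorch and Szego also asked about regularity in sign of the higher differences of the $\theta$-zeros of Legendre polynomials. The case $\mu=\mu'=0$ of the following gives a negative answer.

\begin{corollary}\label{cor}
Let $|\mu|<\nu_*$ and $\mu'>-1$, and let $\theta_1<\theta_2<\cdots$ be the zeros of $P_m^{(\mu,\mu')}(\cos\theta)$ in $(0,\frac12\pi)$. There is an $n\ge2$ such that, for all sufficiently large $m$, the differences $\Delta^n\theta_k$ take both signs.
\end{corollary}

\begin{remark}
The link between the continuous rank and completely monotonic interpolation was studied by Muldoon \cite{Mu08}. Nemes \cite{Ne} continued the inverse phase function $c(z)$ to a right half-plane in order to bound the error in McMahon's expansion. We need to continue it further to the left, as far as its singularities.
\end{remark}

\begin{remark}
The proofs of four lemmas are postponed to Section~\ref{sec:lemmas}. The only numerical input is a short list of values of elementary functions, collected in Section~\ref{sec:num}.
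\end{remark}

\section{Laplace integral representations}\label{sec:rep}

Let $0\le\nu<\frac12$. For $x>0$ write $J_\nu=M\sin(\pi\Theta)$ and $Y_\nu=-M\cos(\pi\Theta)$, with $M>0$, $\Theta$ continuous and $\Theta(0+)=0$. Put $p(x)=\frac12\pi xM(x)^2$. From \cite[Sec.~10.18]{DLMF},
\begin{equation}\label{eq07}
\pi\Theta'(x)=1/p(x),\qquad \pi\Theta(x)=x+\pi a+o(1)\quad(x\to\infty).
\end{equation}
The function \eqref{eq01} equals $M\sin(\pi\Theta+\alpha)$. Thus $c_k=c(k-\alpha/\pi)$, where $c$ is the inverse of $\Theta$.

The representation in the first lemma is a known consequence of Nicholson's formula; see Hartman \cite{Ha}. It is proved, together with the stated bounds, in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:w}
Let $\ell=\{(1-4\nu^2)/8\}^{1/2}$. Then
\begin{equation}\label{eq08}
p(x)=1-\int_0^\infty e^{-x\tau}w(\tau)\,d\tau\qquad(\Re x>0),
\end{equation}
where $w(\tau)=\ell^2\tau\,{}_2F_1(\frac32-\nu,\frac32+\nu;2;-\frac14\tau^2)$. Moreover
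\begin{equation}\label{eq09}
\int_0^\infty w(\tau)\,d\tau=1,\qquad 0<w(\tau)\le\ell^2\tau,\qquad|\partial_\nu w(\tau)|\le\nu\tau\qquad(\tau>0).
\end{equation}
If $\nu\ge\frac14$, then $\tau w(\tau)$ is increasing on $(0,4]$.
\end{lemma}

Let $w^{*j}$ denote the $j$th convolution power on $(0,\infty)$, and define
\begin{equation}\label{eq10}
\rho(\tau)=\frac1\tau\sum_{j=1}^\infty w^{*j}(\tau),\qquad\text{so that}\qquad
0<\rho(\tau)\le\frac{\ell\sinh(\ell\tau)}{\tau},\quad\rho(0)=\ell^2 .
\end{equation}
By \eqref{eq08}, $1/p-1$ is the Laplace transform of $\tau\rho(\tau)$. Integration from $x$ to $\infty$, with \eqref{eq07}, gives
\begin{equation}\label{eq11}
\pi\Theta(x)=x+\pi a-g(x),\qquad g(x)=\int_0^\infty e^{-x\tau}\rho(\tau)\,d\tau .
\end{equation}
Letting $x\to0$ shows that $\int_0^\infty\rho\,d\tau=\pi a$. So on the closed half-plane $\Re x\ge0$ the function $g$ is continuous, satisfies $|g|\le\pi a$, and tends to zero at infinity.

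For $\Re x>0$ we have $|1-p|<1$, that is, $\Re(1/p)>\frac12$. Hence $|\Theta(x_1)-\Theta(x_2)|\ge|x_1-x_2|/(2\pi)$, and $\Im\Theta(x)$ has the sign of $\Im x$. Therefore $\Theta$ maps $\Re x>0$ conformally onto a domain $\Omega$ with boundary $\Theta(i\mathbb R)$, and the inverse $c$ is continuous on $\overline\Omega$. It satisfies
\begin{equation}\label{eq12}
c(z)=\pi(z-a)+g(c(z)),\qquad c'(z)=\pi p(c(z)).
\end{equation}
The domain $\Omega$ contains $(0,\infty)$. By \eqref{eq11} it lies in $\Re z>0$ and contains $\Re z>2a$.

\begin{lemma}\label{lem:series}
The representation \eqref{eq03} holds, with absolute convergence, for
\begin{equation}\label{eq13}
\K(\nu,t)=\frac{e^{at}}{\pi}\sum_{j=1}^\infty\frac{(-\tau)^{j-1}}{j!}\rho^{*j}(\tau),\qquad\tau=\frac t\pi .
\end{equation}
This kernel is continuous in $(\nu,t)$ and real-analytic in $t$, and $\K(\nu,0)>0$.
\end{lemma}

\begin{proof}
Put $\beta=\pi(z-a)$, so that $\Re\beta>\pi a$. Apply Lagrange's inversion theorem to $x=\beta+g(x)$, on a disc with centre $\beta$ and radius between $\pi a$ and $\Re\beta$. This gives
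\[
c(z)-\beta=\sum_{j=1}^\infty\frac1{j!}\frac{d^{j-1}}{d\beta^{j-1}}g(\beta)^j
=\sum_{j=1}^\infty\frac1{j!}\int_0^\infty(-\tau)^{j-1}\rho^{*j}(\tau)e^{-\beta\tau}\,d\tau .
\]
Since $\tau^{j-1}|e^{-\beta\tau}|\le(j-1)!\,(\Re\beta)^{1-j}$ and $\int_0^\infty\rho^{*j}d\tau=(\pi a)^j$, the sum and integral converge absolutely and may be interchanged. Finally, $w$ is analytic in the strip $|\Im\tau|<2$, and there the series in \eqref{eq10} and \eqref{eq13} converge locally uniformly in $(\nu,\tau)$.
\end{proof}

For $n\ge2$ and $z=k-\alpha/\pi$, it follows that
\begin{equation}\label{eq14}
(-1)^n\Delta^nc_k=\int_0^\infty e^{-zt}(1-e^{-t})^n\,\K(\nu,t)\,dt
\end{equation}
whenever \eqref{eq03} is valid at $z$.

\begin{lemma}\label{lem:criterion}
Fix $\nu$ and $\alpha$. If \eqref{eq04} holds, then so does \eqref{eq02}. If \eqref{eq04} fails, then $(-1)^n\Delta^nc_k<0$ for some $n,k\ge2$.
\end{lemma}

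\begin{proof}
The abscissa of convergence of the Laplace transform of a nonnegative function, if finite, is a singular point of the transform \cite[Chap.~II, Thm.~5b]{Wi}. As $c$ is analytic on $(0,\infty)$, \eqref{eq04} therefore implies that \eqref{eq03} and \eqref{eq14} hold for all $z>0$. This gives \eqref{eq02}.

Conversely, suppose that $(-1)^n\Delta^nc_k\ge0$ for all $n,k\ge2$. By Hausdorff's theorem \cite[Chap.~III, Thm.~4a]{Wi}, the completely monotonic sequence $\Delta^2c_{j+2}$ $(j\ge0)$ is the moment sequence of a nonnegative measure on $[0,1]$. By \eqref{eq14} it is also the moment sequence of the image, under $t\mapsto e^{-t}$, of the finite signed measure $e^{-(2-\alpha/\pi)t}(1-e^{-t})^2\K\,dt$. The two measures must coincide, so $\K\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $z_0=k-\alpha/\pi>\frac12\ge2a$, and suppose that $(-1)^n\Delta^nc_k\ge0$ for all $n\ge2$. For $j\ge2$, the expansion of $t^j$ in powers of $1-e^{-t}$ has nonnegative coefficients and starts with the $j$th power. Hence, by \eqref{eq14} and dominated convergence,
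\[
(-1)^jc^{(j)}(z_0)=\int_0^\infty t^je^{-z_0t}\,\K(\nu,t)\,dt\ge0\qquad(j\ge2).
\]
Thus the Maclaurin series of $s\mapsto c''(z_0-s)$ has nonnegative coefficients. By Pringsheim's theorem it converges for $|s|<z_0$, and so $c''(z)\ge c''(z_0)$ for $0<z<z_0$.

On the other hand $c''(z)=\pi^2p(x)p'(x)$ with $x=c(z)$. By Lemma~\ref{lem:w}, $p$ is concave, $p'>0$ and $p(0)=0$. Therefore
\[
0<c''(z)\le\pi^2p(x)^2/x=\mathcal O\bigl(x^{1-4\nu}\ln^4x\bigr)\qquad(x\to0).
\]
For $\nu<\frac14$ this tends to zero, a contradiction.
\end{proof}

From now on $\frac14\le\nu<\frac13$, so that $\ell^2\le\frac3{32}$. Put
\begin{equation}\label{eq15}
q=e^{\pi i\nu},\qquad z_*=-\tfrac12\nu+i\phi,\qquad\delta=(4\nu-1)\pi,\qquad\vartheta=\frac{\delta}{2\nu}\in[0,\tfrac12\pi).
\end{equation}
Since $J_{-\nu}=M\sin\pi(\Theta+\nu)$, we have
\begin{equation}\label{eq16}
\frac{J_\nu(x)}{J_{-\nu}(x)}=\zeta(\Theta(x)),\qquad\zeta(z)=\frac{\sin\pi z}{\sin\pi(z+\nu)} .
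\end{equation}
The function $\zeta$ is a M\"obius transform of $e^{2\pi iz}$, so $\zeta(z)=\zeta(z')$ only if $z-z'$ is an integer. With principal logarithms, define
\begin{equation}\label{eq17}
T(\xi)=\frac{\ln(1-q^{-1}\xi)-\ln(1-q\xi)}{2\pi i}.
\end{equation}
This is analytic off the rays $q^{\pm1}[1,\infty)$, and $\zeta(T(\xi))=\xi$. On those rays we use the limiting values from the sector $\Sigma=\{|\arg\xi|<\pi\nu\}$.

The images of two rays will be needed. Firstly, for $r>0$ and $r\ne1$,
\begin{equation}\label{eq18}
T(qr)=\frac12\mathbf 1_{\{r>1\}}-\frac{\arg(1-q^2r)}{2\pi}
+\frac{i}{4\pi}\ln\left(1+\frac{4r\sin^2\pi\nu}{(1-r)^2}\right).
\end{equation}
On $(0,1)$ the real part increases from $0$ to $a$. On $(1,\infty)$ it increases from $\frac12+a$ to $1-\nu$, while the imaginary part decreases from $\infty$ to $0$.

Secondly, let $Z(r)=T(q^3r)$. Then $Z(0)=0$, $Z(1)=z_*$ and $Z(\infty)=-\nu$. With $\psi=(1-3\nu)\pi\in(0,\frac14\pi]$,
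\[
rZ'(r)=-\frac{\sin\pi\nu}{\pi\,(re^{-i\psi}+r^{-1}e^{i\psi}+2\cos\pi\nu)} .
\]
So $\arg(-Z'(r))$ lies in $(-\psi,\psi)$ and has the sign of $r-1$. Thus $Z$ traces a graph over $[-\nu,0]$ whose highest point is $z_*$, and
\begin{equation}\label{eq19}
-\nu<\Re Z\le-\tfrac12\nu,\qquad0<\Im Z\le\phi,\qquad|Z'|\le-\sqrt2\,\Re Z'\qquad(r\ge1).
\end{equation}

The next lemma expresses $c\circ T$ as a superposition of elementary functions.

\begin{lemma}\label{lem:W}
We have $T(\Sigma)\subset\Omega$. Let $V(\xi)=c(T(\xi))$ and $W(r)=\frac2\pi\Re V(qr)$. Then $W=0$ on $(0,1)$. On $(1,\infty)$ the function $W$ is continuous and increasing, with $W(1+)=1$ and $W(\infty)<1.3$. Moreover
\begin{equation}\label{eq20}
V(\xi)=\int_{[1,\infty)}\arctan\bigl\{(\xi/r)^{1/(2\nu)}\bigr\}\,dW(r)\qquad(\xi\in\Sigma).
\end{equation}
\end{lemma}

In other words, $dW$ consists of a unit mass at $r=1$ and a positive remainder of mass less than $0.3$. Now define, for real $u$ and $0<v<1$,
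\begin{equation}\label{eq21}
B(u,\vartheta)=\Im\arctan(e^{u+i\vartheta})=\frac12\operatorname{artanh}\left(\frac{\sin\vartheta}{\cosh u}\right),
\qquad R(v)=\frac{\sin(\pi\nu v)}{\sin(\pi\nu(1-v))},
\end{equation}
and
\begin{equation}\label{eq22}
A(v)=\Im V\bigl(R(v)e^{i\delta}\bigr)=\int_{[1,\infty)}B\left(\frac1{2\nu}\ln\frac{R(v)}r,\vartheta\right)dW(r).
\end{equation}
Also let $\mathcal R$ be the ray $z=-\nu+(i-1)s$ $(s\ge0)$, and put
\begin{equation}\label{eq23}
\chi(z)=2a-z+\frac{\ln(1-E(z))}{2\pi i},\qquad E(z)=e^{2\pi i(z-z_*)} .
\end{equation}
We can now state the compound Laplace integral representation.

\begin{lemma}\label{lem:compound}
For $\frac14\le\nu<\frac13$ and $t>0$ we have $t\,\K(\nu,t)=\Sf_1+\Sf_2+\Sf_3$, where
\begin{gather}
\Sf_1=\frac N\pi\int_0^1e^{-Nv}A(v)\,dv,\qquad
\Sf_2=\int_{[1,\infty)}\Im e^{tZ(r)}\,dW(r),\label{eq24}\\
\Sf_3=-\frac t\pi\Im\int_{\mathcal R}e^{tz}c(\chi(z))\,dz.\label{eq25}
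\end{gather}
\end{lemma}

The term $\Sf_1$ comes from the branch point $0$, and it vanishes when $\nu=\frac14$. The term $\Sf_2$ comes from $z_*$ and $\overline{z_*}$; the unit mass of $dW$ contributes $e^{-N/2}\sin\eta$ to it. The term $\Sf_3$ is a remainder, controlled as follows.

\begin{lemma}\label{lem:bounds}
For $\frac14\le\nu<\frac13$ and $t>0$,
\begin{equation}\label{eq26}
|\Sf_3|\le2e^{-N}/t .
\end{equation}
If $\frac14\le\nu\le0.253$, then
\begin{equation}\label{eq27}
|\partial_\nu W(r)|\le4\quad(r>1),\qquad|\partial_\nu\Sf_3|\le8e^{-N}\quad(N\ge13.5),
\end{equation}
the last derivative being taken with $N$ fixed.
\end{lemma}

\section{Proof of Theorem~\ref{thm:I}}\label{sec:I}

For small $t$ the series \eqref{eq13} is more convenient than Lemma~\ref{lem:compound}.

\begin{lemma}\label{lem:smallt}
If $\frac14\le\nu<\frac13$ and $0<t\le3\pi$, then $\K(\nu,t)>0$.
\end{lemma}

\begin{proof}
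Let $0<\tau\le3$ and $0<\lambda\le1$. Lemma~\ref{lem:w} gives $w(\lambda\tau)\le w(\tau)/\lambda$. Rescaling the variable of integration shows that every $w^{*j}$ has the same property. Hence $\tau^2\rho(\tau)$ is nondecreasing on $(0,3]$. Also $\rho<\frac19$ there, by \eqref{eq10} and $3\ell\sinh(3\ell)<1$. Consequently
\[
\rho^{*2}(\tau)=2\int_{\tau/2}^\tau\rho(s)\rho(\tau-s)\,ds<\frac29\tau^2\rho(\tau)\int_{\tau/2}^\tau\frac{ds}{s^2}\le\frac23\rho(\tau).
\]
It follows that $\rho^{*(j+1)}<\frac23\rho^{*j}$ on $(0,3]$ for all $j\ge1$. The terms of the alternating series \eqref{eq13} therefore decrease strictly in modulus, and its sum is positive.
\end{proof}

We next bound $A$ from below. Put $\Lambda(v)=\ln R(v)/(2\nu)$, and note that $\Lambda(1-v)=-\Lambda(v)$.

\begin{lemma}\label{lem:A}
For $0<v\le\frac12$,
\begin{equation}\label{eq28}
\frac1{2\cosh\Lambda(v)}\ge v^2(1+2v),\qquad\min\{A(v),A(1-v)\}\ge v^2(1+2v)\sin\vartheta .
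\end{equation}
\end{lemma}

\begin{proof}
Since $\sin x/x$ decreases on $(0,\pi)$, we have $v/(1-v)\le R\le1$. As $1/(2\nu)\le2$, this gives $v^2/(1-v)^2\le e^\Lambda\le1$, and hence
\[
\frac1{2\cosh\Lambda}\ge\frac{v^2(1-v)^2}{v^4+(1-v)^4}\ge v^2(1+2v).
\]
The last step is equivalent to $(1-v)^2(3-2v)\ge v^2(1+2v)$, which is clear for $v\le\frac12$. For the second assertion, keep only the unit mass in \eqref{eq22} and use $\operatorname{artanh}y\ge y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By Lemma~\ref{lem:smallt} we may assume $t\ge3\pi$, and so $N\ge\frac34\pi$. Pairing $v$ with $1-v$ in \eqref{eq24} and using \eqref{eq28}, we get
\[
e^{N/2}\Sf_1\ge\frac{2N\sin\vartheta}\pi\int_0^{1/2}v^2(1+2v)\,dv=\frac{7N\sin\vartheta}{48\pi}\ge\frac7{64}\sin\vartheta .
\]
By \eqref{eq19}, $0<t\Im Z(r)\le\eta<\pi$. So the integrand of $\Sf_2$ is positive, and $e^{N/2}\Sf_2\ge\sin\eta$. By \eqref{eq26}, $e^{N/2}|\Sf_3|\le2e^{-3\pi/8}/(3\pi)<0.07$. Thus
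\begin{equation}\label{eq29}
e^{N/2}\,t\,\K(\nu,t)>\tfrac7{64}\sin\vartheta+\sin\eta-0.07 .
\end{equation}
If $0.1\le\eta\le3$, then $\sin\eta>0.09$. If $\eta<0.1$, then $\ln(2\cos\pi\nu)=2\pi\eta/t<\frac1{15}$. This forces $\nu>0.32$, so $\vartheta>\frac7{16}\pi$ and $\frac7{64}\sin\vartheta>0.1$. In both cases the right side of \eqref{eq29} is positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:II}}\label{sec:II}

Both $\vartheta$ and $\nu/\phi$ increase with $\nu$, while $\phi\le\ln2/(4\pi)$. In particular, $\eta\ge3$ implies $t>54$ and $N>13.5$, and then by \eqref{eq26}
\begin{equation}\label{eq30}
e^{N/2}|\Sf_3|<10^{-4}.
\end{equation}
We shall also use the Watson-type bound
\begin{equation}\label{eq31}
N^4\int_0^{1/2}v^2(1+2v)e^{-Nv}\,dv=2N+12-e^{-N/2}\left(\tfrac12N^3+\tfrac52N^2+8N+12\right)>2N+9
\end{equation}
for $N\ge13.5$. It holds because the subtracted term is decreasing for $N\ge6$ and is less than $3$ at $N=13.5$.

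\begin{proof}[Proof of Theorem~\ref{thm:II}\textup{(i)} and \textup{(ii)}]
Let $\nu\ge0.253$ and $\eta\ge3$. Then $\sin\vartheta>0.074$ and $N>4.7\eta$. From \eqref{eq28} and \eqref{eq31},
\[
e^{N/2}\Sf_1\ge Q(N):=0.047\,e^{N/2}N^{-2}.
\]
If $\eta\le\pi$, then $\Sf_2\ge0$ and $Q(N)\ge Q(13.5)>0.2$, so \eqref{eq30} gives the result.

If $\eta=\pi+y$ with $y>0$, then $\sin(t\Im Z)\ge-y$ by \eqref{eq19}, and hence $e^{N/2}\Sf_2\ge-1.3y$. Now $N>14.7+4.7y$ and $Q(14.7)>0.33$, while $Q'/Q>0.363$ on $[14.7,\infty)$. Using $e^x\ge ex$, we obtain
\[
Q(N)\ge0.33e^{1.7y}\ge0.3\cdot1.7\,e\,y+0.03>1.3y+10^{-4}.
\]
This proves (i).

If $\nu=\frac14$, then $\vartheta=0$ and $\Sf_1=0$. At $\eta=\frac32\pi$, Lemma~\ref{lem:W} and \eqref{eq19} give $e^{N/2}\Sf_2\le-1+0.3$. Together with \eqref{eq30}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}\textup{(iii)}]
Here $\frac14\le\nu\le0.253$, and all $\nu$-derivatives are taken with $N\ge13.5$ fixed. Both $A(v)$ and $\Sf_2$ have the form $\int h\,dW$, where $h(\nu,r)$ has bounded variation in $r$ and tends to zero as $r\to\infty$, and $\partial_\nu h$ is bounded and continuous. Integrating by parts in the difference quotient and using \eqref{eq27}, we find that
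\begin{equation}\label{eq32}
\left|\partial_\nu\int h\,dW-\int\partial_\nu h\,dW\right|=\left|\int_1^\infty\partial_\nu W\,\partial_rh\,dr\right|\le4\int_1^\infty|\partial_rh|\,dr .
\end{equation}

Consider $\Sf_1$ first. Here $h=B(u,\vartheta)$ with $u=\ln(R/r)/(2\nu)$, and
\[
B_\vartheta=\frac{\cos\vartheta\cosh u}{2(\cosh^2u-\sin^2\vartheta)},\qquad
B_u=-\frac{\sin\vartheta\sinh u}{2(\cosh^2u-\sin^2\vartheta)} .
\]
Thus $uB_u\le0$ and $|B_u|\le B_\vartheta\tan\vartheta$. Since $\frac34<x\cot x\le1$ on $(0,\pi\nu]$, we have $|\partial_\nu\ln R|<1$, and therefore $|\partial_\nu u+u/\nu|<2$. Moreover $d\vartheta/d\nu=\pi/(2\nu^2)>24.53$, $\tan\vartheta<0.075$ and $\cos\vartheta>0.997$. Hence
\[
\partial_\nu h\ge(24.53-0.15)B_\vartheta\ge\frac{24.3}{2\cosh u}.
\]
As $r$ runs over $[1,\infty)$, $u$ decreases from $\Lambda(v)$ to $-\infty$. By convexity of $\operatorname{artanh}$, $B(u,\vartheta)\le\tan\vartheta/(2\cosh u)$. So the variation of $h$ is at most $0.075/(2\cosh\Lambda)$ if $v\le\frac12$, and at most $0.075$ if $v>\frac12$. From \eqref{eq32} and \eqref{eq28},
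\[
\partial_\nu A(v)\ge24v^2(1+2v)\quad(v\le\tfrac12),\qquad\partial_\nu A(v)\ge-0.3\quad(v>\tfrac12).
\]
The derivative $\partial_\nu A$ is bounded uniformly in $v$, so we may differentiate under the integral sign in \eqref{eq24}. By \eqref{eq31},
\begin{equation}\label{eq33}
e^{N/2}\partial_\nu\Sf_1\ge\frac{24(2N+9)e^{N/2}}{\pi N^3}-0.1 .
\end{equation}

For $\Sf_2$ we have $h=\Im e^{NZ(r)/\nu}$, whose variation is at most $\sqrt2e^{-N/2}$ by \eqref{eq19}. At $r=1$ it equals $e^{-N/2}\sin(N\phi/\nu)$, and
\[
\left|\frac d{d\nu}\frac\phi\nu\right|=\frac{\tan\pi\nu}{2\nu}+\frac\phi{\nu^2}<3 .
\]
For $r>1$, differentiation of \eqref{eq17} gives
\[
\nu\,\partial_\nu\frac{Z}{\nu}=-\frac{Z+\nu}\nu-\frac1{1-q^2r}+\frac2{1+re^{i\delta}} .
\]
By \eqref{eq19}, $\Re q^2\le0$ and $0\le\delta<0.04$, the three terms have moduli at most $0.55$, $0.71$ and $1.01$. So $|\partial_\nu h|\le9.1Ne^{-N/2}$. Lemma~\ref{lem:W} and \eqref{eq32} now yield
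\begin{equation}\label{eq34}
e^{N/2}|\partial_\nu\Sf_2|\le3N+0.3\cdot9.1N+4\sqrt2<5.8N+6 .
\end{equation}

Adding \eqref{eq33}, \eqref{eq34} and the bound for $\partial_\nu\Sf_3$ in \eqref{eq27}, we arrive at
\[
e^{N/2}\partial_\nu(\Sf_1+\Sf_2+\Sf_3)\ge\frac{24(2N+9)e^{N/2}}{\pi N^3}-(5.8N+6.2).
\]
At $N=13.5$ the first term exceeds $95$ and the second equals $84.5$. After division by $N$, the first increases for $N\ge8$ and the second decreases. The difference is therefore positive for all $N\ge13.5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $J_\mu$ is a cylinder function of order $|\mu|$. By Theorem~\ref{thm:main}, its zeros satisfy $(-1)^n\Delta^nc_k<0$ for some $n\ge2$ and some $k$. Since $\K(|\mu|,0)>0$, Watson's lemma applied to \eqref{eq14} shows that $(-1)^n\Delta^nc_{k'}>0$ for the same $n$ and some large $k'$. Finally, $m\theta_j\to c_j$ as $m\to\infty$ for each fixed $j$ \cite[Thm.~8.1.2]{Sz}.
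\end{proof}

\section{Proofs of Lemmas~\ref{lem:w}, \ref{lem:W}, \ref{lem:compound} and~\ref{lem:bounds}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
Nicholson's formula \cite[Eq.~10.9.30]{DLMF} states that
\[
p(x)=\frac{4x}\pi\int_0^\infty K_0(2x\sinh s)\cosh(2\nu s)\,ds .
\]
Insert $K_0(bx)=\int_b^\infty e^{-x\tau}(\tau^2-b^2)^{-1/2}d\tau$, reverse the order of integration, and put $2\sinh s=\tau\sin\theta$. This gives $p(x)=x\int_0^\infty e^{-x\tau}F(\tau)\,d\tau$, where
\begin{equation}\label{eq35}
F(\tau)=\frac2\pi\int_0^{\pi/2}f(\tfrac12\tau\sin\theta)\,d\theta,\qquad f(\sinh s)=\frac{\cosh2\nu s}{\cosh s}.
\end{equation}
Clearly $F(0)=1$ and $F(\infty)=0$. Since $f(u)={}_2F_1(\frac12-\nu,\frac12+\nu;\frac12;-u^2)$ \cite[Sec.~15.4]{DLMF}, termwise integration and analytic continuation show that $F(\tau)={}_2F_1(\frac12-\nu,\frac12+\nu;1;-\frac14\tau^2)$. Hence $w=-F'$, which gives \eqref{eq08} and $\int_0^\infty w\,d\tau=1$.

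By Euler's integral, $w(\tau)/(\ell^2\tau)$ is the mean of $(1+\frac14y\tau^2)^{\nu-3/2}$ with respect to a probability density on $0<y<1$. So it lies in $(0,1]$. If $\nu\ge\frac14$, each function $\tau^2(1+\frac14y\tau^2)^{\nu-3/2}$ increases on $(0,4]$, and hence so does $\tau w(\tau)$.

Lastly, with $u=\sinh s$,
\[
\partial_\nu f'(u)=\frac{2\sinh2\nu s+4\nu s\cosh2\nu s-2s\sinh2\nu s\,\tanh s}{\cosh^2s}.
\]
As $\sinh2\nu s\le2\nu u$ and $s\le u$, each of the three terms contributes at most $4\nu u$ in modulus. In view of their signs, $|\partial_\nu f'(u)|\le8\nu u$. Then \eqref{eq35} gives $|\partial_\nu w|\le\nu\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
For $y>0$, \eqref{eq16} gives $\zeta(\Theta(iy))=qr$ with $r=I_\nu(y)/I_{-\nu}(y)$. This ratio lies in $(0,1)$, because $K_\nu(y)>0$, and it tends to $0$ and $1$ as $y\to0$ and $y\to\infty$. The difference $\Theta(iy)-T(qr)$ is a continuous integer-valued function that tends to zero with $y$. Hence
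\begin{equation}\label{eq36}
\partial\Omega=\gamma\cup\gamma^*,\qquad\gamma=\Theta(i[0,\infty))=T(q[0,1)),
\end{equation}
where $\gamma^*$ is the reflection of $\gamma$ in the real axis. In particular $\zeta(\partial\Omega)$ is disjoint from $\Sigma$. So the connected set $T(\Sigma)$ does not meet $\partial\Omega$. It contains positive numbers, and therefore lies in $\Omega$.

Since $c$ is purely imaginary on $\gamma$, we have $W=0$ on $(0,1)$. As $r\to1+$, $\Re T(qr)\to\frac12+a$ and $\Im T(qr)\to\infty$, so \eqref{eq12} gives $W(1+)=1$.

To prove monotonicity, note from the connection formulas in \cite[Sec.~10.27]{DLMF} that
\[
p(iy)=2yI_\nu(y)K_\nu(y)+\frac{2iy}{\pi q}K_\nu(y)^2 ,
\]
which has positive imaginary part. The function $p$ is bounded in the right half-plane and real on the positive axis. By the maximum principle, $\Im p\ge0$ in the first quadrant, where also $\Re p>0$. For $r>1$ the point $V(qr)$ lies in this quadrant, and by \eqref{eq12} and \eqref{eq18}
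\[
\tfrac12W'(r)=\Re p\cdot\frac d{dr}\Re T(qr)-\Im p\cdot\frac d{dr}\Im T(qr)>0,\qquad p=p(V(qr)).
\]

Next let $x=c(1-\nu)$. By \eqref{eq12}, $x=\pi(\frac34-\frac12\nu)+g(x)>1.8$. By \eqref{eq10}, $\rho(\tau)\le\ell^2e^{\ell\tau}$, so $g(x)\le\ell^2/(x-\ell)<0.07$. Hence $W(\infty)=2x/\pi<1.25+0.05$.

Finally, the real parts of the two sides of \eqref{eq20} are bounded harmonic functions in $\Sigma$; for the left side this follows from \eqref{eq12}. The limit of $\Re\arctan$ at $iy$, from the right, is $0$ for $|y|<1$ and $\frac12\pi$ for $|y|>1$. So both real parts have the boundary value $\frac12\pi W(r)$ at $q^{\pm1}r$ for $r\ne1$, and they coincide. Both sides are real for $\xi>0$, and \eqref{eq20} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compound}]
Let $\Gamma$ be the arc $Z([0,\infty])$, directed from $0$ to $-\nu$. The curves $\gamma$, $\Gamma$ and $\mathcal R$ lie in the closed upper half-plane, in the regions $0\le\Re z<a$, $-\nu\le\Re z\le0$ and $\Re z\le-\nu$ respectively. Together they form a simple curve. Let $D$ be the domain above it; this lies in $\Re z<a$ and adjoins $\Omega$ along $\gamma$. We first continue $c$ to $D$.

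The function $\chi$ is analytic off the vertical half-lines that descend from the points $z_*+j$ $(j\in\mathbb Z)$. These meet $\overline D$ only at $z_*$. Using $\zeta(z)=(e^{2\pi iz}-1)/(qe^{2\pi iz}-q^{-1})$ and $E(z)=(1+q^2)e^{2\pi iz}$, one checks that
\begin{equation}\label{eq37}
\zeta(\chi(z))=q^{-2}\zeta(z),\qquad\chi(0)=0,\qquad\chi(-\nu)=1-\nu .
\end{equation}
Since $\zeta$ determines its argument up to an integer, it follows by continuity that
\begin{equation}\label{eq38}
\chi(z)=\bar z\quad(z\in\gamma),\qquad\chi(Z(r))=T(qr)\quad(r\ne1).
\end{equation}

We claim that $\chi(D)\subset\Omega$. If $z\in D$ and $\Re z<a-1$, then $\Re\chi(z)>a+\frac12$ by \eqref{eq23}, and so $\chi(z)\in\Omega$. Now suppose that $z\in D$ and $\chi(z)\in\partial\Omega$. By \eqref{eq36} and \eqref{eq37}, $z\in(\gamma\cup\Gamma)+j$ for some integer $j$. Because $z\in D$, we must have $j\le-1$. Then $\Re z<a-1$, which was just excluded. As $D$ is connected, the claim follows.

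Define $c(z)=-c(\chi(z))$ in $D$. On $\gamma$ we have $-c(\chi(z))=-\overline{c(z)}=c(z)$. By Morera's theorem this continues $c$ analytically across $\gamma$, and we continue it to the lower half-plane by reflection. By \eqref{eq12} and \eqref{eq23}, the continued function is continuous up to $\Gamma\cup\mathcal R$, apart from a logarithmic singularity at $z_*$. Moreover $c(z)-\pi(z-a)\to0$ uniformly as $|\Im z|\to\infty$.

We now invert \eqref{eq03} along $\Re z=1$, and move the path to $\Gamma\cup\mathcal R$ and its reflection. The entire function $\pi(z-a)e^{tz}$ has zero integral over the new path. By \eqref{eq38},
\[
t\,\K(\nu,t)=-\frac t\pi\Im\int_0^\infty e^{tZ(r)}V(qr)Z'(r)\,dr+\Sf_3 .
\]
In this integral we substitute $-V(qr)=V(q^{-1}r)-\pi W(r)$. The part containing $W$ becomes $\Sf_2$ after an integration by parts, since the boundary term $W(\infty)e^{-\nu t}$ is real.

The other part is $t/\pi$ times the imaginary part of $\int e^{tT(\xi)}V(q^{-4}\xi)T'(\xi)\,d\xi$, taken along $\arg\xi=3\pi\nu$. For $3\pi\nu<\arg\xi\le\pi$ we have $q^{-4}\xi\in\Sigma$, and the integrand is analytic. It is bounded near $0$, is $\mathcal O(|\xi|^{-2})$ at infinity, and has only a logarithmic singularity at $q^3$. So the path may be rotated to the negative real axis. There we put $\xi=-R(v)$, so that $T(\xi)=-\nu v$ with $0<v<1$. This part is thus
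\[
-\frac N\pi\Im\int_0^1e^{-Nv}V\bigl(R(v)e^{-i\delta}\bigr)\,dv=\Sf_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
If $\Re z\ge\frac12$, then $\Re c(z)\ge\pi\nu$ by \eqref{eq12}. For $\Re x\ge\pi\nu$, \eqref{eq08} and \eqref{eq09} give
\[
|1-p(x)|\le\frac{\ell^2}{(\Re x)^2}<0.16,\qquad|\partial_\nu p(x)|\le\frac\nu{(\Re x)^2}.
\]
Since $g(x)=\int_0^\infty\{1/p(x+s)-1\}\,ds$, it follows that $|\partial_\nu g(x)|\le1/(0.84^2\pi)<0.46$. Differentiating \eqref{eq11} at $x=c(z)$, with $z$ fixed, gives $\partial_\nu c=p\,(\frac12\pi+\partial_\nu g)$. Therefore
\begin{equation}\label{eq39}
|c'(z)|\le3.7,\qquad|\partial_\nu c(z)|\le2.4\qquad(\Re z\ge\tfrac12).
\end{equation}
For $r>1$ we have $\Re T(qr)>\frac12$. Also $\frac d{d\nu}T(qr)=q^2r/(1-q^2r)$, which has modulus at most $1$ because $\Re q^2\le0$. Hence $|\partial_\nu W|\le\frac2\pi(3.7+2.4)<4$.

Next let $z=-\nu+(i-1)s\in\mathcal R$ and $y=2\pi s$. Then $E=2\cos(\pi\nu)\,e^{-y}e^{-i(\pi\nu+y)}$ and $\Re\chi=\frac12+s+\arg(1-E)/(2\pi)$. For $s\le\frac13$ we have $\Im E<0$, so the argument is positive. For $s>\frac13$ we have $|E|<1$, so it exceeds $-\frac12\pi$. Furthermore
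\[
|1-E|^2=1+2|E|e^{-y}\{\cos\pi\nu-e^y\cos(\pi\nu+y)\}.
\]
The function $e^y\cos(\pi\nu+y)$ decreases while $\frac14\pi\le\pi\nu+y\le\frac12\pi$, and is nonpositive while $\frac12\pi\le\pi\nu+y\le\frac32\pi$. So $|1-E|\ge1$ for $y\le\frac76\pi$. For larger $y$ we have $|E|<0.037$. In summary,
\begin{equation}\label{eq40}
\Re\chi(z)>\tfrac12,\qquad|\chi'(z)|=\frac1{|1-E(z)|}\le1.04\qquad(z\in\mathcal R).
\end{equation}
Integrate by parts in \eqref{eq25}. The boundary term is real, so by \eqref{eq39} and \eqref{eq40}
\[
|\Sf_3|\le\frac1\pi\int_{\mathcal R}\bigl|e^{tz}c'(\chi(z))\chi'(z)\,dz\bigr|\le\frac{3.7\cdot1.04\sqrt2}{\pi}\,\frac{e^{-N}}t<\frac{2e^{-N}}t .
\]

For the last bound put $z=\nu\{-1+(i-1)v\}$ in \eqref{eq25}, which gives
\[
\Sf_3=-\frac{Ne^{-N}}\pi\Im\left\{(i-1)\int_0^\infty e^{(i-1)Nv}c(\chi(z))\,dv\right\}.
\]
With $v$ fixed, \eqref{eq23} yields
\[
\frac{d\chi}{d\nu}=-1-\frac{z/\nu}{1-E}+\frac E{1-E}\,\frac{dz_*}{d\nu},\qquad\left|\frac{dz_*}{d\nu}\right|=\frac1{2\cos\pi\nu}<0.72 .
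\]
By \eqref{eq40}, $|E/(1-E)|\le2.04$ and $|d\chi/d\nu|\le3.6+1.5v$. Then \eqref{eq39} shows that the total $\nu$-derivative of $c(\chi(z))$ has modulus at most $16+6v$. Hence $|\partial_\nu\Sf_3|\le\sqrt2\,\pi^{-1}(16+6/N)e^{-N}<8e^{-N}$.
\end{proof}

\section{Numerical values}\label{sec:num}

The decimal constants above come from monotonic elementary functions of $\nu$, evaluated at $\frac14$ or $0.253$. Their rounded values are as follows.
\[
\begin{array}{c|ccccccc}
\nu&\phi&\nu/\phi&\vartheta&\pi/(2\nu^2)&\tan\pi\nu&\pi\nu\cot\pi\nu&2\cos\pi\nu\\\hline
0.250&0.05516&4.532&0&25.133&1&0.785&1.4142\\
0.253&0.05364&4.716&0.07450&24.540&1.0190&0.780&1.4008
\end{array}
\]
In Section~\ref{sec:I} we also used $3\ell\sinh(3\ell)\approx0.968$ at $\nu=\frac14$, together with $e^{-3\pi/8}\approx0.308$, $e^{1/15}\approx1.0689$ and $2\cos(0.32\pi)\approx1.0717$. In Section~\ref{sec:II} we used $e^{6.75}\approx854.06$ and $e^{7.35}\approx1556.2$, and in Section~\ref{sec:lemmas} we used $e^{-7\pi/6}\approx0.0256$.

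We end with an informal explanation of why the failure of \eqref{eq02} is hard to detect from tables. The weight in \eqref{eq14} is largest at $t=\ln(1+n/z)$. At $\nu=\frac14$ the kernel is positive for $t\le54$, by Theorem~\ref{thm:I}. The peak of the weight therefore reaches the negative part of the kernel only when $n/z$ exceeds $10^{23}$.

\begin{thebibliography}{99}

\bibitem{Du} T. M. Dunster, \emph{The general Brannan coefficient conjecture II: Meijer-function approximations}, arXiv:2606.11621, 2026.

\bibitem{EL} \'A. Elbert and A. Laforgia, \emph{On the square of the zeros of Bessel functions}, SIAM J. Math. Anal., 15 (1984), pp.~206--212.

\bibitem{Ha} P. Hartman, \emph{On differential equations, Volterra equations and the function $J_\mu^2+Y_\mu^2$}, Amer. J. Math., 95 (1973), pp.~553--593.

\bibitem{LS} L. Lorch and P. Szego, \emph{Higher monotonicity properties of certain Sturm--Liouville functions}, Acta Math., 109 (1963), pp.~55--73.

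\bibitem{Mu77} M. E. Muldoon, \emph{Higher monotonicity properties of certain Sturm--Liouville functions. V}, Proc. Roy. Soc. Edinburgh Sect. A, 77 (1977), pp.~23--37.

\bibitem{Mu08} M. E. Muldoon, \emph{Continuous ranking of zeros of special functions}, J. Math. Anal. Appl., 343 (2008), pp.~436--445.

\bibitem{Ne} G. Nemes, \emph{Proofs of two conjectures on the real zeros of the cylinder and Airy functions}, SIAM J. Math. Anal., 53 (2021), pp.~4328--4349.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\bibitem{Ts} T.-M. Tsai, \emph{Higher monotonicity properties for zeros of certain Sturm--Liouville functions}, Mathematics, 11 (2023).

\bibitem{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, NJ, 1941.

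\end{thebibliography}
\end{document}
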